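\documentclass[oneside]{amsart}
\usepackage[width=160mm,top=30mm,bottom=32mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lema}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Singly periodic minimal Wente tori]{A direct construction of the singly periodic minimal Wente tori with ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Toro Cardona's theorem on the existence of singly periodic minimal tori with flat ends and spherical curvature lines. The immersion is written in closed form, its geometry follows from Liouville's theorem, and the period problem is solved by one sign change. We also reprove the accompanying non-existence theorem, and obtain the free boundary annuli in two spheres without a numerical hypothesis.
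\end{abstract}

\maketitle

\section{Introduction}

The constant mean curvature tori discovered by H. Wente in 1986 \cite{W86} carry a family of curvature lines each of which lies on a sphere. Minimal surfaces with such a family are said to be of \emph{Enneper type}. H. Dobriner \cite{Dob} described them by theta functions in 1887, and in 1992 Wente \cite{W92} recovered their Weierstrass data from a Hamiltonian system. Working with rectangular lattices, I. Fern\'andez, L. Hauswirth and P. Mira \cite{FHM} found among them non-rotational free boundary minimal annuli in the ball. As in \cite{FHM}, planes count as spheres of infinite radius; this is needed for the curvature lines that run into an end.

C. A. Toro Cardona \cite{Toro} asked whether a complete minimal surface of Enneper type can close up to a punctured torus. He showed that the natural candidates, recalled in Definition \ref{def:wente}, never do so in $\bR^3$.

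\begin{Main}[Theorem \ref{thm:non}]\label{A}
Minimal Wente tori with ends do not exist.
\end{Main}

His main theorem is that infinitely many of them close up modulo a translation.

\begin{Main}[Theorem \ref{thm:main}]\label{B}
There is a countably infinite set $\cJ\subset\bR^+$, and for each $\tau\in\cJ$ a rhombic lattice $L_\tau$ and a positive integer $n=n(\tau)$, with the following property. For every $c>0$ there are a vector $\vec a\neq0$ and a complete minimal immersion
\[
\Psi_{\tau,c}:\bC\setminus L_\tau\to\bR^3,
\]
foliated by spherical curvature lines and with Gauss map equal to $c$ at the end $z=0$, which descends to a complete minimal immersion
\[
(\bC\setminus L_\tau)/nL_\tau\to\bR^3/\vec a
\]
of a torus with $n^2$ embedded flat ends and total curvature $-4\pi n^2$.
\end{Main}

The proof in \cite{Toro}, where $c$ is called $\hat g_0$, takes the sphericity of the curvature lines from Wente's theory. It then studies a complex period map of two variables. A critical lattice is located by estimating a Lambert series, the implicit function theorem gives a curve along which the period is real, and the heat equation shows that the period is monotone on this curve.

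Our proof needs none of these steps. We write the immersion in terms of a theta function $\theta$ and a real zero $\mu$ of $\theta'$. The formula shows that the surface is invariant under screw motions of angles $\pm4\mu$. So we \emph{first} fix $\mu\in\pi\bQ$ and \emph{then} look for the lattice, which the first two terms of the theta series provide. Sphericity is proved directly: along a curvature line, $|\Psi|^2$ and the height extend to elliptic functions with at most simple poles at the same two points, so they are affinely related. The only facts quoted in the proof of Theorem \ref{B} are the Weierstrass representation, the zeros and quasi-periods of $\theta$, and Liouville's theorems on elliptic functions.

The same formulas give the application in \cite{Toro}.

\begin{Main}[Theorem \ref{thm:free}]\label{C}
For infinitely many $\tau\in\cJ$, the immersion $\Psi_{\tau,1}$ restricts to a compact minimal annulus with dihedral symmetry, foliated by spherical curvature lines, which along its boundary meets orthogonally two spheres of equal radius and distinct centers.
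\end{Main}

In \cite[Theorem 8.4]{Toro} this is deduced from a phase plane analysis, under a sign condition that is checked numerically. Here it is unconditional.

Several ingredients are known. The surfaces are those of \cite{Toro}, and so are the closing condition $\theta'(\mu)=0$ and the convexity argument of Lemma \ref{lem:convex}. Theta function formulas for this class of surfaces go back to \cite{Dob}. C.-S. Lin and C.-L. Wang \cite{LW} studied the equation $\theta'(\mu)=0$ as the critical point equation of the Green function of a torus, and our Gauss map is their developing map. A. Bobenko, T. Hoffmann and A. Sageman-Furnas \cite{BHS} used a critical point of a rhombic theta function to close the planar curvature lines of isothermic surfaces. The functions $A,B$ below are, up to exponential factors, Hermite's solutions of the Lam\'e equation; C. Bohle and I. Taimanov \cite{BT} applied such functions to minimal tori with planar ends. Finally, Hoffmann, Sageman-Furnas and G. Szewieczek \cite[Theorem 4.6]{HSS} have recently solved a different period problem for the Dobriner--Wente data, obtaining punctured minimal cylinders with vanishing force and torque.

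In Section \ref{sec:geo} we define the immersion and establish its geometry. In Section \ref{sec:con} we complete the proof of Theorem \ref{B} and then prove Theorem \ref{A}.

Sections \ref{sec:sym} and \ref{sec:cen} describe the symmetries and the spheres, and Section \ref{sec:app} deduces Theorem \ref{C}. The Appendix, on which nothing else depends, explains two numerical observations of \cite{Toro}.

\section{Geometrical considerations}\label{sec:geo}

For $\tau>0$ put
\[
\varpi=\frac{\pi}{2}(1+i\tau),\qquad L=L_\tau=\bZ\varpi+\bZ\overline{\varpi}=\bZ\pi+\bZ\varpi,\qquad r=e^{-\pi\tau},
\]
and
\begin{equation}\label{eq:series}
\theta(z)=\sum_{j\geq0}(-1)^j(-r)^{j(j+1)/2}\sin(2j+1)z=\sin z+r\sin3z-r^3\sin5z-\cdots.
\end{equation}
This is a constant multiple of Jacobi's $\vartheta_1(z,q)$ with $q=e^{i\varpi}$. It is entire, odd and real on $\bR$. Its zeros are the points of $L$, they are simple, and
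\begin{equation}\label{eq:quasi}
\theta(z+\pi)=-\theta(z),\qquad \theta(z+\varpi)=-q^{-1}e^{-2iz}\theta(z);
\end{equation}
see \cite[Sections 21.11 and 21.12]{WW}. Hence $Z=\theta'/\theta$ is odd and
\begin{equation}\label{eq:Z}
Z(z+\pi)=Z(z),\qquad Z(z+\varpi)=Z(z)-2i,\qquad Z(\pi/2)=0.
\end{equation}
In particular $Z'$ is an even elliptic function of order two. Therefore, for $0<t<\pi/2$,
\begin{equation}\label{eq:zeros}
\text{the zeros of $Z'-Z'(t)$ are the points $\pm t+L$, and they are simple.}
\end{equation}

\begin{defn}
The pair $(\tau,\mu)$ is \emph{critical} if $0<\mu<\pi/2$ and $\theta'(\mu)=0$.
\end{defn}

In the rest of this section we fix a critical pair and a number $c>0$. Define
\[
g(z)=\frac{\theta(\mu-z)}{\theta(\mu+z)},\qquad h(z)=Z(z)-Z'(\mu)z,\qquad
B(z)=\frac{\theta'(0)\,\theta(2\mu-z)}{\theta(2\mu)\,\theta(z)},\qquad A(z)=-B(-z).
\]
These functions are real on $\bR$. Each of $A,B,h$ is holomorphic off $L$ and equals $1/z+O(1)$ at $0$. By \eqref{eq:quasi}, the functions $g,A,B$ have period $\pi$, and
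\begin{equation}\label{eq:mult}
g(z+\varpi)=\eps g(z),\qquad B(z+\varpi)=\eps B(z),\qquad A(z+\varpi)=\eps^{-1}A(z),\qquad \eps=e^{4i\mu}\neq1 .
\end{equation}
Our surface is the map $\Psi=\Psi_{\tau,c}:\bC\setminus L\to\bC\times\bR=\bR^3$ given by
\begin{equation}\label{eq:Psi}
\Psi=(X,x_3)=\Big(\tfrac12\big(c^{-1}\overline{A}-cB\big),\ \re h\Big).
\end{equation}
Put $\rho=-\frac\pi2Z'(\mu)$. Since $\overline\varpi=\pi-\varpi$, equations \eqref{eq:Z} and \eqref{eq:mult} give
\begin{equation}\label{eq:screw}
\Psi(z+\varpi)=\big(\eps X(z),\,x_3(z)+\rho\big),\qquad \Psi(z+\overline\varpi)=\big(\eps^{-1}X(z),\,x_3(z)+\rho\big).
\end{equation}

\begin{prop}\label{prop:min}
The map $\Psi$ is a complete minimal immersion with Gauss map $cg$ and an embedded flat end at each point of $L$. The lines $\re z=u$ are curvature lines.
\end{prop}

\begin{proof}
We first show that
\begin{equation}\label{eq:prim}
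B'=gh',\qquad A'=h'/g.
\end{equation}
Since $\theta'(\mu)=0$ we have $g=1+O(z^2)$, so both $B'$ and $gh'$ equal $-z^{-2}+O(1)$ at $0$. By \eqref{eq:zeros}, the zeros of $h'$ cancel the poles $-\mu+L$ of $g$. Thus, by \eqref{eq:mult}, $B'-gh'$ is entire with $L$-periodic modulus. It is therefore constant, and the constant is zero because $\eps\ne1$. Replacing $z$ by $-z$ gives the second identity, as $g(-z)=1/g(z)$.

Now $\Psi=\re F$, where
\[
F=\Big(\tfrac12(c^{-1}A-cB),\ \tfrac i2(c^{-1}A+cB),\ h\Big),\qquad
dF=\Big(\tfrac12\big(\tfrac1{cg}-cg\big),\ \tfrac i2\big(\tfrac1{cg}+cg\big),\ 1\Big)\,dh .
\]
This is the Weierstrass representation with data $(cg,dh)$. The length element is $\frac12(c^{-1}|A'|+c|B'|)\,|dz|$. It has no zeros, since by \eqref{eq:zeros} and \eqref{eq:prim} $A'$ vanishes only on $-\mu+L$ and $B'$ only on $\mu+L$. It is $L$-periodic and grows like $|z|^{-2}$ at $0$, so it is complete. At each point of $L$ the form $dF$ has a double pole without residue, which gives an embedded flat end.

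Up to sign, the second fundamental form is $\re\big((g'/g)h'\,dz^2\big)$. The function $g'/g$ is elliptic and even, vanishes at $0$, and has only the simple poles $\pm\mu+L$. So $(g'/g)h'$ is elliptic without poles. It is thus a non-zero real constant, and the coordinate lines are curvature lines.
\end{proof}

\begin{prop}\label{prop:sph}
If $u\notin\frac\pi2\bZ$, then $\Psi$ maps the line $\re z=u$ into a sphere centered at a point $(0,0,k(u))$. If $u\in\frac\pi2\bZ$, it maps the line into a horizontal plane.
\end{prop}

\begin{proof}
Write $w=2u-z$ and consider the meromorphic functions
\[
P(z)=h(z)+h(w),\qquad
Q(z)=\big(c^{-1}A(w)-cB(z)\big)\big(c^{-1}A(z)-cB(w)\big)+P(z)^2 .
\]
On the line we have $w=\bar z$, so there $P=2x_3$ and $Q=4|\Psi|^2$. By \eqref{eq:Z} and \eqref{eq:mult}, both $P$ and $Q$ are elliptic with respect to $L$.

If $2u\in\pi\bZ$, then $h(w)=-h(z)+\text{const}$, so $P$ is constant. Otherwise the possible poles $0$ and $2u$ are distinct modulo $L$. The coefficient of $z^{-2}$ in $Q$ at $0$ is $-1+1=0$. Hence $Q$ has at most a simple pole at $0$, and likewise at $2u$ by the symmetry $z\leftrightarrow w$. Let $4k$ be the residue of $Q$ at $0$; it is real because $Q$ is real on $\bR$. The elliptic function $Q-4kP$ has at most one simple pole modulo $L$, so it is constant. Thus $|\Psi|^2-2kx_3$ is constant on the line.
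\end{proof}

\section{Construction}\label{sec:con}

In view of \eqref{eq:screw}, it remains to find critical pairs with $\mu\in\pi\bQ$ and to check that $\rho\ne0$.

\begin{lema}\label{lem:exist}
Every $\mu$ sufficiently close to $\pi/3$ belongs to a critical pair.
\end{lema}

\begin{proof}
For $r=1/4$ the series \eqref{eq:series} gives
\[
\theta'(\pi/3)\leq\frac12-\frac34+\Big(\frac5{4^3}+\frac7{4^6}+\frac9{4^{10}}+\cdots\Big)<-\frac14+\frac1{10}<0 .
\]
So for $\mu$ near $\pi/3$, the number $\theta'(\mu)$ is negative when $r=1/4$. When $r=0$ it equals $\cos\mu>0$. Hence it vanishes for some $r=e^{-\pi\tau}\in(0,1/4)$.
\end{proof}

\begin{lema}[{\textit{Cf.} \cite[Lemma 3.5]{Toro}}]\label{lem:convex}
If $(\tau,\mu)$ is critical, then $Z>0$ on $(0,\mu)$, $Z<0$ on $(\mu,\pi/2)$, and $Z'(\mu)<0$. In particular $\tau$ determines $\mu$, and $\rho>0$.
\end{lema}

\begin{proof}
By \eqref{eq:zeros}, $Z'$ is injective on $(0,\pi/2)$. It tends to $-\infty$ at $0$, so it is increasing. Thus $Z$ is strictly convex on $(0,\pi/2]$, and it vanishes at $\mu$ and at $\pi/2$.
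\end{proof}

\begin{thm}\label{thm:main}
Let $\cJ$ be the set of those $\tau$ that belong to a critical pair with $\mu\in\pi\bQ$, and for $\tau\in\cJ$ write $2\mu/\pi=m/n$ in lowest terms. Then $\cJ$ is countably infinite, and for all $\tau\in\cJ$ and $c>0$ the map \eqref{eq:Psi} has the properties listed in Theorem \ref{B}, with $\vec a=(0,0,n\rho)$.
\end{thm}

\begin{proof}
The set $\cJ$ is infinite by Lemmas \ref{lem:exist} and \ref{lem:convex}. It is countable because, for fixed $\mu$, $\theta'(\mu)$ is an analytic function of $r\in(-1,1)$ that does not vanish at $r=0$.

Propositions \ref{prop:min} and \ref{prop:sph} give the assertions about $\Psi$ on $\bC\setminus L$. Since $\eps^n=1$, equation \eqref{eq:screw} yields
\[
\Psi(z+n\varpi)=\Psi(z+n\overline\varpi)=\Psi(z)+\vec a,
\]
and $\vec a\ne0$ by Lemma \ref{lem:convex}. So $\Psi$ descends to a complete minimal immersion $(\bC\setminus L)/nL\to\bR^3/\vec a$, whose ends are the $n^2$ points of $L/nL$. The Gauss map $cg$ has $n^2$ simple zeros on $\bC/nL$, namely the classes of $\mu+L$. Its degree is therefore $n^2$, and the total curvature is $-4\pi n^2$.
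\end{proof}

This finishes the proof of Theorem \ref{B}. For Theorem \ref{A} we allow any lattice with real invariants, and we write $\wp,\zeta,\sigma$ for its Weierstrass functions.

\begin{defn}[{\cite[Definition 2.10]{Toro}}]\label{def:wente}
Let $L$ be a lattice of rank two with real invariants $g_2,g_3$. Let $b\in\bR$ satisfy $b^3-4g_2b-16g_3=1$, let $c\in\bR\setminus\{0\}$, and put
\[
\phi=b-4\wp,\qquad G(z)=c\exp\int_0^z\frac{d\xi}{\phi(\xi)} .
\]
If the minimal immersion of $\bC\setminus L$ with Weierstrass data $(G,\phi\,dz)$ is periodic with respect to a sublattice of finite index, the quotient immersion is called a \emph{minimal Wente torus with ends}.
\end{defn}

\begin{rem}
The surfaces \eqref{eq:Psi} have data of this form. Indeed $h'=\wp(\mu)-\wp$, and evaluation at $\mu$ shows that $(g'/g)h'=-\wp'(\mu)>0$. In the coordinate $\lambda z$, where $\lambda^3=-4\wp'(\mu)$, the data of $(4/\lambda)\Psi$ are then as above. So, up to homothety and translation, our surfaces are those of \cite{Toro}, whose parameter $s$ equals $4\mu/\pi$.
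\end{rem}

\begin{thm}\label{thm:non}
No immersion as in Definition \ref{def:wente} is periodic with respect to a sublattice of finite index.
\end{thm}

\begin{proof}
Since the invariants are real, $L=\overline L$, so $L\cap\bR=2\omega\bZ$ for some $\omega>0$. The function $\wp$ is real on $\bR$ and strictly decreasing on $(0,\omega]$. Suppose the immersion is periodic. Then $G$ and the height $x_3=\re(bz+4\zeta)+\text{const}$ have a period $2N\omega$ with $N\geq1$.

If $\phi$ has no real zero, then $1/\phi<0$ on $\bR\setminus L$ and $G$ is strictly monotone on $\bR$, which is impossible. So $\phi(\mu)=0$ for some $\mu\in(0,\omega]$. The equation for $b$ says that $16\wp'(\mu)^2=1$; hence $\mu<\omega$ and $\phi'(\mu)=1$. Comparing poles, residues and values at $0$, and then integrating, we find
\[
\frac1{\phi(z)}=2\zeta(\mu)-\zeta(\mu+z)-\zeta(\mu-z),\qquad
G(z)=c\,e^{2\zeta(\mu)z}\,\frac{\sigma(\mu-z)}{\sigma(\mu+z)} .
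\]
Put $Y(z)=\zeta(z)-\zeta(\omega)z/\omega$. The relations $\zeta(z+2\omega)=\zeta(z)+2\zeta(\omega)$ and $\sigma(z+2\omega)=-e^{2\zeta(\omega)(z+\omega)}\sigma(z)$ give
\[
G(z+2\omega)=e^{4\omega Y(\mu)}G(z),\qquad x_3(z+2\omega)=x_3(z)-8\omega Y'(\mu).
\]
As $Y$ is real on $\bR$, periodicity forces $Y(\mu)=Y'(\mu)=0$. But $Y$ is strictly convex on $(0,\omega]$, so this implies $Y(\omega)>0$, whereas $Y(\omega)=0$.
\end{proof}

\section{Symmetry analysis}\label{sec:sym}

We return to a critical pair and the immersion \eqref{eq:Psi}. The reality of $A,B,h$, and equation \eqref{eq:screw} with $\varpi-\overline\varpi=i\pi\tau$, give
\begin{equation}\label{eq:dihedral}
\Psi(\bar z)=\big(\overline{X(z)},\,x_3(z)\big),\qquad \Psi(z+i\pi\tau)=\big(\eps^2X(z),\,x_3(z)\big).
\end{equation}
For $\tau\in\cJ$ let $d$ be the order of $\eps^2$, that is, $d=n$ for odd $n$ and $d=n/2$ for even $n$. Then $\Psi$ has period $id\pi\tau$, and the image of any vertical strip is invariant under a dihedral group of order $2d$.

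If $c=1$, then $A(-z)=-B(z)$ gives $\Psi(-z)=(\overline{X(z)},-x_3(z))$, and therefore
\begin{equation}\label{eq:flip}
\Psi(\varpi-z)=T\,\Psi(z),\qquad\text{where } T(X,x_3)=(\eps\overline X,\ \rho-x_3).
\end{equation}
The isometry $T$ preserves the $x_3$-axis and exchanges the curvature lines $\re z=u$ and $\re z=\pi/2-u$.

\section{Center analysis}\label{sec:cen}

Let $c=1$ and $0<u<\pi/2$, and let $N=(2g,\,|g|^2-1)/(|g|^2+1)$ be the unit normal. Along the line $z=u+iv$ the quantity
\[
S(u)=\big\langle\Psi-(0,0,k(u)),\,N\big\rangle
\]
is constant, because $N_v$ is parallel to $\Psi_v$, which is tangent both to the surface and to the sphere. The two meet orthogonally exactly when $S(u)=0$.

\begin{lema}\label{lem:center}
Put $\eta=Z(2\mu)$. Then
\[
4k(u)=(A+B+2h)(2u),\qquad 4S(u)=2\eta+(A-B)(2u),
\]
and $k$ is strictly decreasing on $(0,\pi/2)$.
\end{lema}

\begin{proof}
At the origin $A=1/z+\eta+O(z)$, $B=1/z-\eta+O(z)$ and $h=1/z+O(z)$. So with $t=2u$ and $w=t-z$ we have, up to terms $O(z)$,
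\[
A(w)-B(z)=-\frac1z+\eta+A(t),\qquad A(z)-B(w)=\frac1z+\eta-B(t),\qquad P(z)=\frac1z+h(t).
\]
The residue $4k$ of $Q$ is therefore $(A+B+2h)(t)$. By \eqref{eq:prim}, $2k'(u)=A'(t)(1+g(t))^2$. On $(0,\pi)$ the function $A'=h'/g$ has no poles, has only double zeros, and is negative near $0$. Hence $k'\leq0$, with isolated zeros.

Next, the identity
\[
2S\,\big(1+g(z)g(w)\big)=\big(A(w)-B(z)\big)g(w)+\big(A(z)-B(w)\big)g(z)+\big(P(z)-2k\big)\big(g(z)g(w)-1\big)
\]
holds on the line $\re z=u$, and hence for all $z$. Assume $g(t)\neq-1,\infty$ and let $z\to0$. The terms containing $1/z$ add up to $(g(z)-1)(g(w)+1)/z$, which tends to $0$. Using $h(t)-2k=-\frac12(A+B)(t)$ we obtain, with all functions evaluated at $t$,
\[
2S\,(1+g)=(\eta+A)g+\eta-B-\tfrac12(A+B)(g-1)=(1+g)\big(\eta+\tfrac12(A-B)\big).
\]
This proves the formula for $S$ outside a finite set, and by continuity everywhere.
\end{proof}

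\section{Application}\label{sec:app}

By Lemmas \ref{lem:exist} and \ref{lem:convex}, infinitely many $\tau\in\cJ$ have $\pi/4<\mu<\pi/3$. So Theorem \ref{C} follows from the next statement.

\begin{thm}\label{thm:free}
Let $(\tau,\mu)$ be critical with $\pi/4<\mu<\pi/3$, and let $c=1$. There is $u^*\in(0,\pi/4)$ such that, along the two boundary lines of the strip $u^*\le\re z\le\pi/2-u^*$, the immersion $\Psi$ is orthogonal to two spheres of equal radius and distinct centers. If $\tau\in\cJ$, the strip closes up to a compact annulus with dihedral symmetry.
\end{thm}

\begin{proof}
The function $gA$ is elliptic, with simple poles at $0$ and $-\mu$. It has residue $1$ at $0$ and vanishes at $\mu$. Hence
\[
g(z)A(z)=Z(z)-Z(z+\mu)+\eta .
\]
At $z=\pi/2$ we have $g=-1$ and $B=-A$, so $\eta+A(\pi/2)=Z(\pi/2+\mu)$. Lemma \ref{lem:center} now gives
\[
\lim_{u\to0^+}S(u)=\eta=-Z(\pi-2\mu),\qquad S(\pi/4)=-\tfrac12Z(\pi/2-\mu).
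\]
The hypothesis on $\mu$ implies that $0<\pi/2-\mu<\mu<\pi-2\mu<\pi/2$. By Lemma \ref{lem:convex}, the first value is positive and the second is negative. So $S(u^*)=0$ for some $u^*\in(0,\pi/4)$.

Let $\Sigma$ be the sphere of Proposition \ref{prop:sph} for $u=u^*$. By \eqref{eq:flip}, the surface is orthogonal to $T\Sigma$ along $\re z=\pi/2-u^*$. The height $P/2$ is not constant on that line, so only one sphere centered on the $x_3$-axis contains its image. The center of $T\Sigma$ thus has height $k(\pi/2-u^*)<k(u^*)$. Finally, the strip contains no point of $L$, and the last assertion follows from \eqref{eq:dihedral}.
\end{proof}

\section{Appendix}

It is suggested in \cite[Remark 3.9]{Toro}, on numerical grounds, that $s=4\mu/\pi$ takes every value in $(1,2)$. This is the case, and consequently every $n\geq3$ occurs in Theorem \ref{B}.

\begin{prop}\label{prop:range}
A number $\mu$ belongs to a critical pair if and only if $\pi/4<\mu<\pi/2$.
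\end{prop}

\begin{proof}
By \eqref{eq:series} and Jacobi's identity,
\[
\sqrt2\,\theta'(\pi/4)=\sum_{j\ge0}(-1)^j(2j+1)r^{j(j+1)/2}=\prod_{j\geq1}(1-r^j)^3>0 .
\]
As $\theta>0$ on $(0,\pi)$, Lemma \ref{lem:convex} forces $\mu>\pi/4$. Conversely, let $\pi/4<\mu<\pi/2$. Poisson summation turns \eqref{eq:series} into
\[
\theta(z)=C_\tau\sum_{l\in2\bZ+1}\sin\frac{l\pi}4\,\exp\Big(-\frac{2(z-l\pi/4)^2}{\pi\tau}\Big),\qquad C_\tau>0 .
\]
As $\tau\to0$ the term $l=1$ dominates $\theta'(\mu)$, which is therefore negative. As $\tau\to\infty$ we have $\theta'(\mu)\to\cos\mu>0$. So $\theta'(\mu)=0$ for some $\tau$.
\end{proof}

\begin{rem}
The appendix of \cite{Toro} rewrites the hypothesis of \cite[Theorem 8.4]{Toro} as $\wp''(\mu)<0$, and observes it numerically for $\tau<1/\sqrt3$. The duplication formula for $\zeta$ gives
\[
\frac{\wp''(\mu)}{2\wp'(\mu)}=Z(2\mu)-2Z(\mu)=-Z(\pi-2\mu).
\]
Since $\wp'(\mu)<0$, Lemma \ref{lem:convex} and Proposition \ref{prop:range} show that this hypothesis is equivalent to $\pi/4<\mu<\pi/3$, the hypothesis of Theorem \ref{thm:free}. The value $\mu=\pi/3$ is attained on the hexagonal lattice $\tau=1/\sqrt3$ \cite[Section 2]{LW}, and $\mu$ increases with $\tau$ \cite[Theorem 3.8]{Toro}. This confirms the observed range.
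\end{rem}

\begin{thebibliography}{99}

\bibitem{BHS} A. I. Bobenko, T. Hoffmann and A. O. Sageman-Furnas, \emph{Isothermic tori with one family of planar curvature lines and area constrained hyperbolic elastica}, arXiv:2312.14956.

\bibitem{BT} C. Bohle and I. A. Taimanov, \emph{Euclidean minimal tori with planar ends and elliptic solitons}, arXiv:1212.5138.

\bibitem{Dob} H. Dobriner, \emph{Die Minimalfl\"achen mit einem System sph\"arischer Kr\"ummungslinien}, Acta Math. \textbf{10} (1887), 145--152.

\bibitem{FHM} I. Fern\'andez, L. Hauswirth and P. Mira, \emph{Free boundary minimal annuli immersed in the unit ball}, Arch. Ration. Mech. Anal. \textbf{247} (2023); arXiv:2208.14998.

\bibitem{HSS} T. Hoffmann, A. O. Sageman-Furnas and G. Szewieczek, \emph{Complete constant mean curvature immersions with vanishing force and torque}, arXiv:2612.37346.

\bibitem{LW} C.-S. Lin and C.-L. Wang, \emph{Elliptic functions, Green functions and the mean field equations on tori}, Ann. of Math. (2) \textbf{172} (2010), 911--954; arXiv:math/0608358.

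\bibitem{Toro} C. A. Toro Cardona, \emph{Singly periodic minimal Wente torus with ends}, arXiv:2607.17379.

\bibitem{W86} H. C. Wente, \emph{Counterexample to a conjecture of H. Hopf}, Pacific J. Math. \textbf{121} (1986), 193--243.

\bibitem{W92} H. C. Wente, \emph{Constant mean curvature immersions of Enneper type}, Mem. Amer. Math. Soc. \textbf{100} (1992), no. 478.

\bibitem{WW} E. T. Whittaker and G. N. Watson, \emph{A Course of Modern Analysis}, 4th ed., Cambridge University Press, 1927.

\end{thebibliography}

\end{document}
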